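\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\defect}{\operatorname{def}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}
\title{Spectral estimation for diffusions with endogenous sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volatility and the drift of a reflected scalar diffusion are estimated from $N$ observations at times that may depend on the unobserved path. Nothing is known about the sampling mechanism except that its intensity lies in an interval $[\beta,B]$. We show that all eigenpairs of the generator below $\beta$ are identified, and we determine the minimax rates. For coefficients of smoothness $s>2$ and second eigenvalue at most $\ell$, the rate is $N^{-s/(2s+5)}$ if $\beta>2\ell$ and a slower, explicit power of $N$ if $\ell<\beta<2\ell$. For $\beta\le\ell$ the rate for the volatility is $1/\log N$. The drift is identified if the first eigenvalue is smaller than $\beta$, and it is not if that eigenvalue is larger. The identification of eigenpairs holds in every dimension.
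\end{abstract}

\noindent\textbf{MSC2020 subject classification:} Primary 62M05; Secondary 60J60, 62G20, 62M15.

\section{Introduction}

Processes that are modelled by diffusions are often recorded at times which the process itself influences. A price is seen when somebody decides to trade, and a clinical marker is measured when the patient feels unwell. In such cases the statistician rarely knows how the observation times arise.

Nonparametric theory without high-frequency asymptotics has so far assumed this dependence away. Building on the spectral identification of Hansen, Scheinkman and Touzi \cite{HST}, Gobet, Hoffmann and Rei\ss{} \cite{GHR} found the minimax rates for equidistant observations of a reflected scalar diffusion. Multivariate results are due to Nickl \cite{N} and Alberti et al.\ \cite{ABJN}. Motivated by the parametric analysis of A\"it-Sahalia and Mykland \cite{AM}, Chorowski and Trabs \cite{CT} asked whether random sampling makes nonparametric estimation harder. They showed that the rates are unchanged if the waiting times are i.i.d.\ and \emph{independent of the diffusion}. Dependent times were treated by Duffie and Glynn \cite{DG}, in a parametric model for both the process and the sampling intensity. They have also been studied for realized volatility at high frequency, see Fukasawa \cite{F} and Li et al.\ \cite{LMRZZ}.

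We answer the question of \cite{CT} without independence and without a model for the sampling mechanism. The intensity of the observation times may be any predictable process with values in $[\beta,B]$. It may depend on the entire past of the diffusion and on hidden variables. The observations are then in general neither stationary nor Markovian. Moreover, their empirical measure need not approach the invariant measure, on which the estimators of \cite{GHR,CT} rest.

The answer depends on the position of $\beta$ relative to the eigenvalues $0<\lambda_1<\lambda_2<\dots$ of the negative generator. For coefficients of smoothness $s$ with $\lambda_2\le\ell$, the minimax rate for the volatility is
\begin{equation}\label{rate}
r_N=\begin{cases}
N^{-s/(2s+5)},&\beta>2\ell,\\
(N/\log N)^{-s/(2s+5)},&\beta=2\ell,\\
N^{-s/(p(s+2)+1)}\ \text{ with }p=\beta/(\beta-\ell),&\ell<\beta<2\ell,\\
1/\log N,&\beta\le\ell.
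\end{cases}
\end{equation}
In the first three cases this is also the minimax rate for the drift. The drift can be estimated at the rate $1/\log N$ as long as $\lambda_1<\beta$, and it is not identified if $\lambda_1>\beta$. The upper intensity bound $B$ affects only the constants.

The polynomial rates may be unexpected. Our model is a dynamic relative of the realisable contamination model for missing data of Ma et al.\ \cite{MVBWS}, see also \cite{VPHK}, in which an unknown bounded selection bias allows only logarithmic rates for a Gaussian mean. The last line of \eqref{rate} is of that nature. Above the second eigenvalue, however, the dynamics remove the selection bias.

We start from the eigenfunction martingales of Kessler and S\o rensen \cite{KS}, which survive optional stopping. The difficulty is to show that the resulting conditional moment equation has no spurious solutions and is stable, uniformly over all sampling mechanisms. We do so by factorizing it into an unknown but invertible part and a part that depends only on the diffusion. For the lower bounds we construct sampling mechanisms that make different diffusions look alike. This is a quantitative embedding problem in the spirit of Rost \cite{R}.

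Section~\ref{s:model} describes the model. Identification and the estimators are the subject of Section~\ref{s:method}, and the rates are stated and discussed in Section~\ref{s:rates}. Sections~\ref{s:upper} and~\ref{s:lower} contain the proofs of the upper and the lower bounds. Two perturbation results are proved in the appendix.

\section{The model}\label{s:model}

On a filtered probability space satisfying the usual conditions, let $W$ be an $(\F_t)$-Brownian motion and let $X$ solve
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+d\Lambda_t,\qquad X_t\in[0,1].
\]
Here $\Lambda$ produces instantaneous reflection at $0$ and $1$, and the law of $X_0$ is arbitrary. We put $a=\sigma^2/2$ and $\theta=(a,b)$. We observe $(\tau_n,Y_n)_{0\le n\le N}$, where $Y_n=X_{\tau_n}$, and write $\Delta_n=\tau_n-\tau_{n-1}$ and $\E_n=\E[\,\cdot\,|\F_{\tau_n}]$.

\begin{assumption}\label{a:times}
Let $0<\beta<B<\infty$. The times $0=\tau_0<\tau_1<\dots$ are stopping times, and $\sum_{n\ge1}\I_{\{\tau_n\le t\}}-\int_0^t\rho_r\,dr$ is an $(\F_t)$-martingale for some predictable process $\rho$ with values in $[\beta,B]$.
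\end{assumption}

We denote by $\mathcal P(\theta)$ the set of all laws of $(\tau_n,Y_n)_{n\ge0}$ that arise in this way from $\theta$.

\begin{example}
A constant intensity gives independent Poisson sampling. If $\rho_t=k(X_t)$ and $L$ is the generator of $X$, then $(Y_n)$ is a Markov chain with transition operator $(k-L)^{-1}k=(I-L/k)^{-1}$. Its spectral decomposition thus describes $L/k$ rather than $L$. The assumption also covers intensities that react to $X_t-Y_n$, to the running maximum since the last observation, to calendar time or to an unobserved process. Deterministic times have no intensity and are not covered.
\end{example}

Let $C^s$ consist of the functions on $[0,1]$ whose derivative of order $\lceil s\rceil-1$ is H\"older continuous with exponent $s-\lceil s\rceil+1$.

\begin{assumption}\label{a:coef}
For some $s>2$ and $0<d<D$ the coefficients belong to
\[
\Theta_s=\{(a,b):\|a\|_{C^s}\le D,\ \|b\|_{C^s}\le D,\ \inf a\ge d\}.
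\]
\end{assumption}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2([0,1])$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $N$, on $\theta\in\Theta_s$ or on the sampling mechanism, and $N$ is always sufficiently large.

The generator is $Lf=af''+bf'$ with Neumann boundary conditions. Let $P_t$ be the semigroup, $p_t(x,y)$ its Lebesgue density, $R_\alpha=(\alpha-L)^{-1}$ the resolvent and $\mu$ the invariant density. We use the following classical facts. They hold uniformly on $\Theta_s$, which is compact in the uniform topology.
\begin{itemize}
\item[(S1)] We have $\mu\asymp1$. The operator $-L$ is self-adjoint in $L^2(\mu)$ with simple eigenvalues $0=\lambda_0<\lambda_1<\dots$, where $\lambda_k\asymp k^2$, and with orthonormal eigenfunctions $u_k$. The function $u_k$ has exactly $k$ zeros. For fixed $k$, the pair $(\lambda_k,\pm u_k)\in\mathbb R\times C^2$ is continuous in $\theta$, and $\|u_k\|_{C^{s+2}}\lesssim1$ and $\lambda_{k+1}-\lambda_k\gtrsim1$.
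\item[(S2)] For $\alpha$ in a compact subset of $(0,\infty)$, the Lebesgue kernel of $R_\alpha$ is bounded above, bounded away from zero and Lipschitz in its first argument.
\item[(S3)] We have $0<p_t\lesssim1+t^{-1/2}$ for $t>0$, and $p_t\gtrsim1$ for $t\ge1$.
\end{itemize}
For bounded $f$ let $fP_t=\int f(x)p_t(x,\cdot)\,dx=\mu P_t(f/\mu)$. The spectral theorem and the boundedness of $P_1\colon L^2\to L^\infty$ give, for fixed $K\ge0$ and all $t\ge0$,
\begin{equation}\label{decay}
\Big\|fP_t-\mu\sum_{k=0}^Ke^{-\lambda_kt}\langle f,u_k\rangle u_k\Big\|_\infty\lesssim e^{-\lambda_{K+1}t}\|f\|_\infty .
\end{equation}

\section{Estimation method}\label{s:method}

\subsection{Spectral identification}

If $Lu=-\lambda u$, then $e^{\lambda t}u(X_t)$ is a martingale. For $\lambda<\beta$ optional stopping yields
\begin{equation}\label{moment}
\E_n\big[e^{\lambda\Delta_{n+1}}u(Y_{n+1})\big]=u(Y_n),
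\end{equation}
whatever the sampling mechanism. To obtain a converse we define, for $0\le\operatorname{Re}\lambda<\beta$,
\[
H_\lambda=I-\beta R_{\beta-\lambda},\qquad
Q_n^\lambda f=\E_n\Big[\int_0^{\Delta_{n+1}}e^{\lambda t}(\rho_{\tau_n+t}-\beta)f(X_{\tau_n+t})\,dt\Big].
\]
The operator $H_\lambda$ does not involve the sampling mechanism, and $\ker H_\lambda=\ker(L+\lambda)$. The following factorization is proved in Section~\ref{s:intensity}.

\begin{lem}\label{l:factor}
Grant Assumption~\ref{a:times}. For bounded measurable $u$ and $w=H_\lambda u$,
\begin{equation}\label{factor}
u(Y_n)-\E_n\big[e^{\lambda\Delta_{n+1}}u(Y_{n+1})\big]=w(Y_n)-Q_n^\lambda w .
\end{equation}
For real $\lambda$, $Q_n^\lambda$ is a positive measure with
\begin{equation}\label{Qbounds}
Q_n^\lambda1\le\frac{B-\beta}{B-\lambda}<1\qquad\text{and}\qquad Q_n^\lambda\le(B-\beta)R_{\beta-\lambda}(Y_n,\cdot).
\end{equation}
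The same holds if $X$ is any $(\F_t)$-Feller process with continuous paths on a compact metric space.
\end{lem}

\begin{thm}\label{t:ident}
Consider two Feller processes with continuous paths on the same compact metric space, with generators $L,L'$ and with resolvent kernels of full support. Let each be sampled by its own mechanism satisfying Assumption~\ref{a:times}. If $(Y_1,\Delta_2,Y_2)$ has the same law in both models, then
\[
\ker(L+\lambda)=\ker(L'+\lambda)\qquad\text{whenever }0\le\operatorname{Re}\lambda<\beta .
\]
\end{thm}

\begin{proof}
Let $L'u=-\lambda u$. By \eqref{factor}, $\E[u(Y_1)-e^{\lambda\Delta_2}u(Y_2)\,|\,Y_1]=0$ in the second model, hence also in the first. There \eqref{factor} gives $w(Y_1)=\E[Q_1^\lambda w\,|\,Y_1]$ for the continuous function $w=H_\lambda u$. Since $|Q_1^\lambda w|\le Q_1^{\operatorname{Re}\lambda}|w|$, we get $|w(Y_1)|\le\kappa\|w\|_\infty$ almost surely for some $\kappa<1$. The law of $Y_1$ has full support by \eqref{sandwich} below. Thus $w=0$, that is, $Lu=-\lambda u$.
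\end{proof}

\begin{cor}
Let $L$ generate a reversible elliptic diffusion with smooth coefficients on a closed connected manifold of any dimension. There is $\beta_0(L)<\infty$ such that, for $\beta>\beta_0(L)$, no other elliptic diffusion with smooth coefficients can produce the same law of observations under Assumption~\ref{a:times}.
\end{cor}

\begin{proof}
The eigenfunctions of $L$ span a dense subspace of $C^2$. By compactness, the $2$-jets of finitely many of them span the space of $2$-jets at every point. Let $\beta_0(L)$ be the largest of their eigenvalues. By Theorem~\ref{t:ident} the differential operator $L-L'$ annihilates these functions, so it vanishes.
\end{proof}

In the scalar model two eigenpairs suffice. As discussed in \cite{HST}, where the idea is credited to Demoura, one can solve
\begin{equation}\label{system}
a\,u_k''+b\,u_k'=-\lambda_ku_k,\qquad k=1,2,
\end{equation}
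for $(a,b)$ at each point. This system never degenerates in the interior.

\begin{lem}\label{l:wronski}
On every compact $J\subset(0,1)$ we have $|u_1'|\gtrsim1$ and $|u_1'u_2''-u_2'u_1''|\gtrsim1$.
\end{lem}

\begin{proof}
Let $S(x)=\exp\int_0^xb/a$ and $y_k=Su_k'$. Then $y_k(0)=y_k(1)=0$ and $y_k'=-\lambda_kSu_k/a$. By Rolle's theorem and (S1), $y_k$ has at most $k-1$ zeros in $(0,1)$. The function
\[
F=aS(u_1'u_2''-u_2'u_1'')=\lambda_1u_1y_2-\lambda_2u_2y_1
\]
vanishes at $0$ and $1$, and $F'=(\lambda_1-\lambda_2)y_1y_2/S$ has at most one zero in $(0,1)$. Hence $F$ has no zero in $(0,1)$. Uniformity follows from (S1) and compactness.
\end{proof}

\subsection{Construction of the estimators}

Fix a compact interval $J\subset(0,1)$ of positive length. Let $K\in\{1,2\}$ and suppose that $\lambda_K\le\ell<\beta$. With $r_N$ from \eqref{rate} we set
\[
h=r_N^{1/s},\qquad\eps=h^{s+2},\qquad T=\beta^{-1}\log(Nh).
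\]
In each of the first three cases of \eqref{rate} a direct calculation gives
\begin{equation}\label{balance}
\frac1{Nh}\int_0^Te^{(2\ell-\beta)t}\,dt\asymp\eps^2,\qquad e^{-(\beta-\ell)T}\lesssim\eps .
\end{equation}

Divide $[0,1]$ into $\lceil1/h\rceil$ equal pieces. Let $V$ be the space of functions that are polynomials of degree at most $\lceil s\rceil+1$ on each piece. Their derivatives are understood piecewise. Divide every piece further into $M$ equal \emph{cells}, where the constant $M$ depends only on $s,d,D,\beta,B,\ell$ and is fixed in Section~\ref{s:eigen}. For a cell $I$ let $n_I=\#\{0\le n<N:Y_n\in I\}$. Given numbers $(x_n)$, let $\A(x_n)$ be the step function that equals $n_I^{-1}\sum_{n<N:\,Y_n\in I}x_n$ on $I$, and $0$ if $n_I=0$. The empirical version of the left-hand side of \eqref{factor} is
\[
\hat H_\lambda u=\A\big(u(Y_n)-e^{\lambda\Delta_{n+1}}\I_{\{\Delta_{n+1}\le T\}}u(Y_{n+1})\big),\qquad u\in V .
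\]
Unlike the Galerkin matrices of \cite{GHR,CT}, this matrix is rectangular. We use cell averages because they preserve the positivity and the mass bound of $Q_n^\lambda$, which a projection onto $V$ need not do.

Let $\hat\varsigma(\lambda)=\min\{\|\hat H_\lambda u\|:u\in V,\ \|u\|=1\}$ be the smallest singular value. Put $t_0=0$ and, for $1\le k\le K$,
\[
t_k=\min\{\lambda\in[t_{k-1}+\sqrt h,\ell]:\hat\varsigma(\lambda)\le h\}.
\]
Let $(\hat\lambda_k,\hat u_k)$ be a measurable minimizer of $\|\hat H_\lambda u\|$ over $\lambda\in[t_k,(t_k+\sqrt h)\wedge\ell]$ and unit vectors $u\in V$. For $K=2$ we define $(\hat a,\hat b)$ by inserting these pairs into \eqref{system}, solving pointwise and truncating to $[-D,D]$. Wherever an estimator is undefined, it is set to zero.

For small $\beta$ we use the extreme increments over short waiting times. Divide $J$ into $\lceil\log N\rceil$ equal intervals $I$. With the standard normal tail function $\bar\Phi$, define $z_N$ by $|I|\bar\Phi(z_N)=N^{-1/4}$, and let
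\[
C_I(z)=\#\big\{1\le n<N:\ Y_n\in I,\ \Delta_{n+1}\le N^{-1/2},\ |Y_{n+1}-Y_n|>z\sqrt{\Delta_{n+1}}\big\}.
\]
On $I$ we set $\check\sigma=\inf\{v\ge0:C_I(vz_N)\le N^{1/4}\}$ and $\check a=(\check\sigma^2/2)\wedge D$. If $\lambda_1\le\ell_1<\beta$, we compute $(\hat\lambda_1,\hat u_1)$ with $K=1$ and with $\ell_1$ in place of $\ell$. Then $\check b$ is $-(\hat\lambda_1\hat u_1+\check a\,\hat u_1'')/\hat u_1'$, truncated to $[-D,D]$.

\section{Minimax convergence rates}\label{s:rates}

For $\Theta\subset\Theta_s$ and an estimator $\bar a$ of $a$ let
\[
\mathcal R_N(\bar a,\Theta)=\sup_{\theta\in\Theta}\ \sup_{\P\in\mathcal P(\theta)}\E\big[\|\bar a-a\|_{L^2(J)}^2\big]^{1/2},
\]
and similarly for estimators of $b$. We abbreviate $\{\theta\in\Theta_s:\lambda_2\le\ell\}$ by $\{\lambda_2\le\ell\}$, and so on.

\begin{thm}\label{t:upper}
Grant Assumptions~\ref{a:times} and~\ref{a:coef}.
\begin{enumerate}
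\item[(i)] If $\ell<\beta$, then $\mathcal R_N(\hat a,\{\lambda_2\le\ell\})+\mathcal R_N(\hat b,\{\lambda_2\le\ell\})\lesssim r_N$.
\item[(ii)] For every $\beta>0$ we have $\mathcal R_N(\check a,\Theta_s)\lesssim1/\log N$. If $\ell_1<\beta$, then also $\mathcal R_N(\check b,\{\lambda_1\le\ell_1\})\lesssim1/\log N$.
\end{enumerate}
\end{thm}

The exponents can be read off \eqref{moment}. A window of length $h$ contains about $Nh$ observations, and the weight $e^{\ell\Delta_n}$ has tail index $\beta/\ell$ in the worst case. Its variance is finite for $\beta>2\ell$, which gives the stochastic error $(Nh)^{-1/2}$. For $\ell<\beta<2\ell$ we obtain $(Nh)^{-1/p}$, the usual error of a truncated mean with heavy tails, cf.\ \cite{BCL}. This is balanced with the bias $h^{s+2}$, and two derivatives are lost in \eqref{system}. The next theorem shows that none of these losses can be avoided.

\begin{thm}\label{t:lower}
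Let $s>2$, $0<\beta<B$ and $d<\ell/(4\pi^2)<D$. For $\Theta=\{\lambda_1=\ell/4,\ \lambda_2=\ell\}$ we have, in all four cases of \eqref{rate},
\[
\inf_{\bar a}\mathcal R_N(\bar a,\Theta)\gtrsim r_N,\qquad\inf_{\bar b}\mathcal R_N(\bar b,\Theta)\gtrsim r_N .
\]
The infima extend over all measurable functions of $(\tau_n,Y_n)_{n\le N}$.
\end{thm}

Thus $r_N$ is the minimax rate on $\{\lambda_2\le\ell\}$ for the volatility in all cases, and for the drift if $\beta>\ell$. If $\ell/4\le\ell_1<\beta\le\ell$, the minimax rate for the drift on $\{\lambda_1\le\ell_1,\ \lambda_2\le\ell\}$ is $1/\log N$.

Under independent sampling, the estimator of \cite{CT} attains $N^{-s'/(2s'+3)}$ for the volatility on $\Theta_s$ for every $s'\in(1,s)$. Endogeneity therefore has a price even if $\beta$ is large and $B-\beta$ is arbitrarily small: the degree of ill-posedness for the volatility rises from one to two. For $\beta>2\ell$ the drift keeps the exponent $s/(2s+5)$, which \cite{GHR,CT} obtain for a drift of smoothness $s$.

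Below the first eigenvalue even identification fails, and it does so at every parameter.

\begin{thm}\label{t:threshold}
Let $\theta=(a,b)\in\Theta_s$.
\begin{enumerate}
\item[(i)] If $\mathcal P(\theta)\cap\mathcal P(\tilde a,\tilde b)\ne\emptyset$ for some $(\tilde a,\tilde b)\in\Theta_s$, then $\tilde a=a$. If in addition $\lambda_1(\theta)<\beta$, then $\tilde b=b$.
\item[(ii)] If $\lambda_1(\theta)>\beta$, then $\mathcal P(a,b)\cap\mathcal P(a,b+\iota g)\neq\emptyset$ for every $g\in C_c^\infty((0,1))$ and all sufficiently small $|\iota|$. The common law can be taken to be that of $\theta$ under independent Poisson sampling.
\end{enumerate}
\end{thm}

We do not settle the identification of the drift at $\lambda_1=\beta$. Our estimators use the constants of the class, and adaptation to $s$, $\beta$ and $\ell$ is not addressed.

\section{Proofs of the upper bounds}\label{s:upper}

\subsection{Consequences of the intensity bounds}\label{s:intensity}

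After a shift by $\tau_n$ it suffices to treat $n=0$. Write $\Delta=\Delta_1$ and $U_t=\I_{\{\Delta>t\}}$. The process $U_t+\int_0^tU_r\rho_r\,dr$ is a martingale of finite variation. For continuous $f\ge0$, the process $m_r=P_{t-r}f(X_r)$, $r\le t$, is a bounded continuous martingale. By the product rule, $e^{cr}m_rU_r$ has drift $(c-\rho_r)e^{cr}m_rU_r$. It is thus a supermartingale for $c=\beta$ and a submartingale for $c=B$. Hence
\begin{equation}\label{survival}
e^{-Bt}P_tf(Y_0)\le\E_0[f(X_t)U_t]\le e^{-\beta t}P_tf(Y_0).
\end{equation}
Since $X$ is predictable, the compensation formula gives, for $F\geq0$,
\begin{equation}\label{compensation}
\E_0[F(\Delta,Y_1)]=\E_0\Big[\int_0^\Delta F(t,X_t)\rho_t\,dt\Big].
\end{equation}
Combining the two, we find for all $n$
\begin{equation}\label{sandwich}
\beta e^{-Bt}P_t(Y_n,dy)\,dt\le\P(\Delta_{n+1}\in dt,Y_{n+1}\in dy\,|\,\F_{\tau_n})\le Be^{-\beta t}P_t(Y_n,dy)\,dt .
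\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:factor}]
By a monotone class argument we may assume that $u$ is continuous. The function $v=\beta R_{\beta-\lambda}u=u-w$ satisfies $(L+\lambda)v=-\beta w$. Therefore $e^{\lambda t}v(X_t)+\beta\int_0^te^{\lambda r}w(X_r)\,dr$ is a martingale. Stopped at $\Delta$, it is dominated by a multiple of $(1+\Delta)e^{\Delta\operatorname{Re}\lambda}$, which is integrable by \eqref{sandwich}. Optional stopping and \eqref{compensation} yield
\begin{align*}
v(Y_0)-\E_0[e^{\lambda\Delta}v(Y_1)]&=\beta\,\E_0\int_0^\Delta e^{\lambda t}w(X_t)\,dt,\\
w(Y_0)-\E_0[e^{\lambda\Delta}w(Y_1)]&=w(Y_0)-\E_0\int_0^\Delta e^{\lambda t}\rho_tw(X_t)\,dt .
\end{align*}
Their sum is \eqref{factor}. For real $\lambda$ put $A=\E_0\int_0^\Delta e^{\lambda t}dt$. Then $A\ge1/(B-\lambda)$ by \eqref{survival}, and so
\[
Q_0^\lambda1=\E_0[e^{\lambda\Delta}]-\beta A=1-(\beta-\lambda)A\le\frac{B-\beta}{B-\lambda}.
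\]
The second bound in \eqref{Qbounds} is immediate from \eqref{survival}.
\end{proof}

We compute $\E_n$ and $Q_n^\lambda$ with regular conditional distributions. Both sides of \eqref{factor} are then linear in $u$ and continuous in $\lambda$. So almost surely \eqref{factor} holds for all $u\in V$ and $\lambda\in[0,\ell]$ simultaneously.

\subsection{Analysis of the stochastic error}

By \eqref{sandwich} and (S2), the conditional density of $Y_{n+1}$ given $\F_{\tau_n}$ is bounded above and away from zero. Each $n_I$ thus dominates a binomial variable with mean of order $N|I|$. For a small $c>0$, Chernoff's bound shows that
\[
\T_1=\{n_I\ge cN|I|\text{ for all cells }I\}\qquad\text{satisfies}\qquad\P(\T_1^c)\lesssim h^{-1}e^{-c'Nh}\lesssim h^{2s}.
\]
For bounded $f$ define
\[
Z_\lambda f=\A\big(\E_n[e^{\lambda\Delta_{n+1}}f(Y_{n+1})]-e^{\lambda\Delta_{n+1}}\I_{\{\Delta_{n+1}\le T\}}f(Y_{n+1})\big),\qquad\zeta(f)=\sup_{0\le\lambda\le\ell}\|Z_\lambda f\| .
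\]
Lemma~\ref{l:factor} gives
\begin{equation}\label{decomp}
\hat H_\lambda u=\A\big(w(Y_n)-Q_n^\lambda w\big)+Z_\lambda u,\qquad w=H_\lambda u .
\end{equation}

\begin{lem}\label{l:noise}
For fixed $M$ and deterministic $f$ we have $\E[\I_{\T_1}\zeta(f)^2]\lesssim\eps^2\|f\|_\infty^2$.
\end{lem}

\begin{proof}
Let $\|f\|_\infty=1$ and $x_n(\lambda)=e^{\lambda\Delta_{n+1}}\I_{\{\Delta_{n+1}\le T\}}f(Y_{n+1})$. Put $d_n(\lambda)=\E_n[x_n(\lambda)]-x_n(\lambda)$. By \eqref{sandwich} and \eqref{balance},
\[
\|Z_\lambda f-\A(d_n(\lambda))\|_\infty\lesssim e^{-(\beta-\ell)T}\lesssim\eps .
\]
For $j=0,1$ the variables $\I_I(Y_n)\partial_\lambda^jd_n(\lambda)$ are martingale differences. Hence
\begin{align*}
\E\big[\I_{\T_1}\|\A(\partial_\lambda^jd_n(\lambda))\|^2\big]
&\lesssim\frac1{N^2h}\sum_I\sum_{n<N}\E\big[\I_I(Y_n)(\partial_\lambda^jd_n(\lambda))^2\big]\lesssim\frac{v_j(\lambda)}{Nh},
\end{align*}
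where $v_j(\lambda)=\int_0^Tt^{2j}e^{(2\lambda-\beta)t}dt$. We bound the supremum over $\lambda$ by the value at $0$ plus the integral of the norm of the derivative. By Minkowski's inequality, \eqref{balance} and $v_0(0)\le v_0(\ell)$, it remains to show that
\[
\int_0^\ell v_1(\lambda)^{1/2}d\lambda\lesssim v_0(\ell)^{1/2}.
\]
For $\beta>2\ell$ both sides are of order one. For $\beta=2\ell$ we have $v_1(\lambda)\lesssim\min\{T,(\ell-\lambda)^{-1}\}^3$, so the integral is $O(T^{1/2})$, while $v_0(\ell)=T$. For $\beta<2\ell$ fix $\lambda_*\in(\beta/2,\ell)$. As $v_1$ is increasing, the integral is at most a multiple of
\[
\int_{\lambda_*}^\ell Te^{(\lambda-\beta/2)T}d\lambda\le e^{(\ell-\beta/2)T}\asymp v_0(\ell)^{1/2}.\qedhere
\]
\end{proof}

Let $\Pi u_k\in V$ be the piecewise Taylor polynomial of $u_k$. For the boundedly many $k$ with $\lambda_k\le2\ell$, (S1) gives $\|(u_k-\Pi u_k)^{(j)}\|_\infty\lesssim h^{-j}\eps$ for $j\le2$. Set
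\[
\xi=\eps+\sum_{k:\lambda_k\le2\ell}\zeta(\Pi u_k),\qquad\zeta_V=\sup\{\zeta(u):u\in V,\ \|u\|=1\}.
\]
The space $V$ has an orthonormal basis of $O(1/h)$ functions $\psi_i$ with $\|\psi_i\|_\infty^2\lesssim1/h$, and $\zeta_V^2\le\sum_i\zeta(\psi_i)^2$. Lemma~\ref{l:noise} therefore shows
\begin{equation}\label{xi}
\E[\I_{\T_1}\xi^2]\lesssim\eps^2,\qquad\E[\I_{\T_1}\zeta_V^2]\lesssim\eps^2h^{-2}.
\end{equation}

\subsection{Analysis of the eigenvalue problem}\label{s:eigen}

\begin{prop}\label{p:coercive}
There are constants $M$ and $c_1>0$ such that the following holds on $\T_1\cap\{\zeta_V\le c_1\}$. Let $\lambda\in[0,\ell]$, let $\lambda_k$ be an eigenvalue nearest to $\lambda$, and let $u\in V$ with $\|u\|=1$. Write $u=cu_k+e$ with $e\perp u_k$ in $L^2(\mu)$. Then
\[
\Gamma:=|\lambda-\lambda_k|+\|e\|\lesssim\|\hat H_\lambda u\|+\xi .
\]
\end{prop}

\begin{proof}
Note that $\lambda_k\le2\ell$ and $|c|+\|e\|\asymp1$. Put $w=H_\lambda u$ and $z=\A(w(Y_n)-Q_n^\lambda w)$. Let $\osc w$ be the step function whose value on a cell is the oscillation of $w$ on that cell. The constants in Steps 1--3 do not depend on $M$.

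\emph{Step 1.} We have
\[
H_\lambda u_j=\frac{\lambda_j-\lambda}{\beta+\lambda_j-\lambda}\,u_j .
\]
For $j\ne k$ this multiplier is bounded away from zero by (S1). Hence $\|w\|\gtrsim|c||\lambda-\lambda_k|+\|e\|\gtrsim\Gamma$.

\emph{Step 2.} Let $\bar w=\max_{n<N}|Q_n^\lambda w|$. Every cell contains an observation, so pointwise
\[
|w|\le|z|+\osc w+\bar w .
\]
By \eqref{Qbounds} and (S2), each $Q_n^\lambda$ has a bounded density and mass at most $\kappa=(B-\beta)/(B-\ell)<1$. Integrating the last display against $Q_n^\lambda$ gives $\bar w\le C(\|z\|+\|\osc w\|)+\kappa\bar w$. Consequently,
\[
\|w\|\lesssim\|z\|+\|\osc w\| .
\]

\emph{Step 3.} The function $e_V=u-c\Pi u_k\in V$ satisfies $\|e_V\|\lesssim\Gamma+\eps$, and
\[
w=\big(cH_\lambda u_k-\beta R_{\beta-\lambda}e\big)+e_V+c(\Pi u_k-u_k).
\]
By (S1) and (S2), the first term has Lipschitz constant $O(\Gamma)$. Equivalence of norms on polynomials gives $\|\osc e_V\|\lesssim\|e_V\|/M$. The last term is uniformly $O(\eps)$. Thus $\|\osc w\|\lesssim\Gamma/M+\eps$.

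\emph{Step 4.} Together, the three steps give $\Gamma\lesssim\|z\|+\Gamma/M+\eps$. We fix $M$ so large that $\Gamma\lesssim\|z\|+\eps$. By \eqref{decomp},
\[
\|z\|\le\|\hat H_\lambda u\|+|c|\,\zeta(\Pi u_k)+\zeta_V\|e_V\|\lesssim\|\hat H_\lambda u\|+\xi+c_1\Gamma .
\]
The claim follows for small $c_1$.
\end{proof}

\begin{cor}\label{c:eigen}
Let $\lambda_K\le\ell<\beta$. There is an event $\T_2\subset\T_1$ with $\P(\T_2^c)\lesssim h^{2s}$ on which, for $1\le k\le K$ and some random factors $|\alpha_k|\asymp1$,
\[
|\hat\lambda_k-\lambda_k|+\sum_{j=0}^2\big\|\hat u_k^{(j)}-\alpha_ku_k^{(j)}\big\|\lesssim h^{-2}\xi .
\]
\end{cor}

\begin{proof}
Let $\T_2=\T_1\cap\{\zeta_V\le c_1,\ \xi\le c_2h\}$ for a small $c_2>0$. The probability bound follows from \eqref{xi} and Markov's inequality. Since $H_{\lambda_k}u_k=0$, we have $\|H_{\lambda_k}\Pi u_k\|_\infty\lesssim\eps$. So \eqref{decomp} gives $\hat\varsigma(\lambda_k)\lesssim\xi$ for $k\le K$.

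On $\T_2$ the set $\{\lambda\in[0,\ell]:\hat\varsigma(\lambda)\le h\}$ therefore contains $\lambda_1,\dots,\lambda_K$. By Proposition~\ref{p:coercive}, all its points lie within $Ch$ of an eigenvalue. As $Ch=o(\sqrt h)$ and the eigenvalues are separated, induction on $k$ gives $t_k\in[\lambda_k-Ch,\lambda_k]$. Hence $\lambda_k$ lies in the $k$-th search interval and is the eigenvalue nearest to $\hat\lambda_k$. In particular $\|\hat H_{\hat\lambda_k}\hat u_k\|\le\hat\varsigma(\lambda_k)\lesssim\xi$.

Proposition~\ref{p:coercive} now yields $|\hat\lambda_k-\lambda_k|+\|\hat u_k-\alpha_ku_k\|\lesssim\xi$, and thus $|\alpha_k|\asymp1$. For the derivatives, apply the inverse inequality $\|v^{(j)}\|\lesssim h^{-j}\|v\|$ on $V$ to $v=\hat u_k-\alpha_k\Pi u_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

\begin{proof}[Proof for the spectral estimators]
Since the estimators are bounded, $\T_2^c$ contributes $O(h^{2s})$ to the squared risk. On $\T_2$ let
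\[
E(x)=\sum_{k=1}^2\Big(|\hat\lambda_k-\lambda_k|+\sum_{j=0}^2|\hat u_k^{(j)}(x)-\alpha_ku_k^{(j)}(x)|\Big).
\]
Multiplying $u_k$ by $\alpha_k$ does not change the solution of \eqref{system}. If $x\in J$ and $E(x)$ is below a small constant, Lemma~\ref{l:wronski} and Cramer's rule give $|\hat a(x)-a(x)|+|\hat b(x)-b(x)|\lesssim E(x)$. Otherwise the same bound holds by the truncation. By Corollary~\ref{c:eigen} and \eqref{xi},
\[
\E[\I_{\T_2}\|E\|^2]\lesssim h^{-4}\eps^2=r_N^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof for $\check a$ and $\check b$]
Start $X$ at $x\in J$ and let $t\le N^{-1/2}$. We use the Lipschitz continuity of $\sigma$ and the Burkholder--Davis--Gundy inequality with a large exponent. With probability $1-O(N^{-1})$, the process does not reach the boundary before time $t$ and $|X_t-x-\sigma(x)W_t|\le t^{3/4}$. Hence $\P_x(|X_t-x|>z\sqrt t)$ lies between the two numbers $2\bar\Phi((z\pm t^{1/4})/\sigma(x))$, up to an error $O(N^{-1})$.

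Let $\sigma_I$ be the value of $\sigma$ at the midpoint of $I$, and let $z^\pm=\sigma_Iz_N(1\pm A/\log N)$ for a constant $A$. On $I$ we have $\sigma=\sigma_I(1+O(1/\log N))$. Moreover, $z_N^2\asymp\log N$ and $\bar\Phi(z_N)\ge N^{-1/4}$. Mills' ratio gives $c,C>0$, independent of $A$, such that for $x\in I$
\[
\P_x(|X_t-x|>z^+\sqrt t)\le Ce^{-cA}\bar\Phi(z_N),\qquad\P_x(|X_t-x|>z^-\sqrt t)\ge C^{-1}e^{cA}\bar\Phi(z_N).
\]
Now apply \eqref{sandwich} twice. Given $\F_{\tau_{n-1}}$, the index $n$ is counted in $C_I(z^+)$ with probability $\lesssim e^{-cA}N^{-3/4}$, and in $C_I(z^-)$ with probability $\gtrsim e^{cA}N^{-3/4}$. Treating even and odd $n$ separately, we can compare the counts with binomial variables. For large $A$, Chernoff's bound shows that $C_I(z^+)\le N^{1/4}<C_I(z^-)$ for all $I$ with probability $1-O(N^{-1})$. On this event $\sup_J|\check a-a|\lesssim1/\log N$.

The bound for $\check b$ follows by the pointwise argument of the previous proof, using Corollary~\ref{c:eigen} with $K=1$ and $|u_1'|\gtrsim1$ on $J$.
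\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(i)]
Under a common law, $\check a$ converges to both $a$ and $\tilde a$ on every $J$, so $a=\tilde a$. If $\lambda_1<\beta$, the two generators share the eigenpair $(\lambda_1,u_1)$ by Theorem~\ref{t:ident}. Hence $(b-\tilde b)u_1'=0$, and Lemma~\ref{l:wronski} gives $b=\tilde b$.
\end{proof}

\section{Proof of the lower bounds}\label{s:lower}

We first prescribe a law for the observations and then look for a sampling mechanism that produces it.

\subsection{Realizing a prescribed law}

Let $\nu=(\nu^x_t(y))$ be a measurable family, indexed by $x\in[0,1]$, of probability densities in $(t,y)\in(0,\infty)\times[0,1]$. Under $\Q_\nu$ let $Y_0$ be uniform and let $(\Delta_{n+1},Y_{n+1})$ have density $\nu^{Y_n}$ given the past. If this law came from $\theta$, the density of the paths not yet sampled at time $t$ would be
\[
q_t^x=p_t(x,\cdot)-\int_0^t\nu_r^xP_{t-r}\,dr ,
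\]
and $\nu/q$ would lie in $[\beta,B]$. We measure the violation of this condition by
\[
\defect_\theta(\nu)=\sup_x\int_0^\infty\!\!\int_0^1\min_{k\in[\beta,B]}|\nu^x_t(y)-kq_t^x(y)|\,dy\,dt .
\]

\begin{lem}\label{l:realize}
There is $\P\in\mathcal P(\theta)$ such that, for all $N$, the laws of $(\tau_n,Y_n)_{n\le N}$ under $\P$ and $\Q_\nu$ have total variation distance at most $N\defect_\theta(\nu)$.
\end{lem}

\begin{proof}
We may assume that $\defect_\theta(\nu)<\infty$. Let $k_t^x(y)\in[\beta,B]$ be a measurable minimizer. Start $X$ from the uniform law. By thinning an independent Poisson process of rate $B$, we construct times with intensity
\[
\rho_t=k^{Y_n}_{t-\tau_n}(X_t),\qquad\tau_n<t\le\tau_{n+1}.
\]
The observations then have law $\Q_{\tilde\nu}$ for some $\tilde\nu$. By a stepwise coupling it suffices to show $\|\tilde\nu^x-\nu^x\|_{L^1}\le2\defect_\theta(\nu)$.

Fix $x$, drop it from the notation, and let $F_t(y)$ be measurable with $|F|\le1$. The random function
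\[
\Psi_r=\int_r^\infty\exp\Big(-\int_r^vk_{v'}(X_{v'})\,dv'\Big)k_v(X_v)F_v(X_v)\,dv
\]
satisfies $|\Psi_r|\le1$ and $\Psi_r'=k_r(X_r)(\Psi_r-F_r(X_r))$. Let $\Phi_r(y)$ be the expectation of $\Psi_r$ for the diffusion started in $y$ at time $r$. Then $\Phi_0(x)=\iint F\tilde\nu$, and by the Markov property
\[
\Phi_r=P_{t-r}\Phi_t+\int_r^tP_{v-r}\big[k_v(F_v-\Phi_v)\big]\,dv,\qquad r\le t .
\]
Evaluate this at $(0,x)$ and subtract its integral against $\nu$ over $r\le t$. This gives
\[
\Phi_0(x)-\int_0^t\langle\nu_r,\Phi_r\rangle\,dr=\langle q_t,\Phi_t\rangle+\int_0^t\langle k_vq_v,F_v-\Phi_v\rangle\,dv .
\]
Since $\nu$ has mass one, ergodicity and dominated convergence show that $\|q_t\|_{L^1}\to0$. Letting $t\to\infty$ we obtain
\[
\iint F(\tilde\nu-\nu)=\iint(kq-\nu)(F-\Phi)\le2\defect_\theta(\nu).\qedhere
\]
\end{proof}

\subsection{Masking a perturbation}

Let $\theta_0=(a_0,b_0)$ be a reference parameter, whose associated objects carry the index $0$. Let $\theta$ be a perturbation of one of the two types in Lemma~\ref{l:kernel} of the appendix, of small size
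\[
\delta=\|a-a_0\|_{C^2}+\|b-b_0\|_{C^1}.
\]
We suppress the starting point $x$; all bounds are uniform in it. Put $e_t=p_t(x,\cdot)-p_t^0(x,\cdot)$.

For a function $\eta\colon[0,\infty)\to[0,(B-\beta)/2]$ let $G(t)=\exp(-\int_0^t(\beta+\eta))$ and $\gamma=(\beta+\eta)G$. The kernel $\nu^0_t=\gamma(t)p_t^0$ describes $\theta_0$ under independent sampling with waiting time density $\gamma$. Under $\theta$ we aim at
\begin{equation}\label{target}
\nu_t=\nu_t^0+\omega_t,\qquad\omega_t=\mu\sum_{k=1}^K\omega_k(t)u_k,
\end{equation}
where now $K\ge0$ is any fixed integer. The coefficients $\omega_k(t)$ may depend on $x$ and vanish for $t\le1$. Note that $\int\omega_t(y)\,dy=0$.

Let $z_t=q_t-G(t)p_t^0$ and $\bar z_t=\eta(t)G(t)p_t^0/(1+B)$. If $|\omega|\le\bar z$ and $|z^*|\le\bar z$, then $\beta(Gp^0+z^*)\le\nu\le B(Gp^0+z^*)$. Taking for $z^*$ the truncation of $z$ at $\pm\bar z$, we get
\begin{equation}\label{slack}
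\min_{k\in[\beta,B]}|\nu-kq|\le B(|z|-\bar z)_+\qquad\text{wherever }|\omega|\le\bar z .
\end{equation}
Since $\int_0^t\gamma=1-G(t)$, we have the two representations
\begin{align}
z_t&=e_t-\int_0^t\gamma(r)\big(p_r^0P_{t-r}-p_t^0\big)\,dr,&&t\le1,\label{short}\\
z_t&=G(t)e_t+\int_0^t\big(\gamma(r)e_r-\omega_r\big)P_{t-r}\,dr,&&t>0.\notag
\end{align}
Suppose that $G(t)\asymp e^{-\beta't}$ with $\beta'<\lambda^0_{K+1}$. For small $\delta$, the difference $\lambda_{K+1}-\beta'$ is bounded away from zero. Moreover $\int e_r=0$, and $\|e_r\|_\infty\lesssim\delta(1+r^{-1/2})$ by Lemma~\ref{l:kernel}. Applying \eqref{decay} to the second representation gives
\begin{equation}\label{long}
\|z_t\|_\infty\lesssim\delta e^{-\beta't}+\sum_{k=1}^K|c_k(t)|,\qquad t>1,
\end{equation}
where
\[
c_k(t)=e^{-\lambda_kt}\int_0^te^{\lambda_kr}\big(\gamma(r)\langle e_r,u_k\rangle-\omega_k(r)\big)\,dr .
\]
Thus only the finitely many slowly decaying modes can prevent the masking.

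\begin{proof}[Proof of Theorem~\ref{t:threshold}(ii)]
Call the given parameter $\theta_0$ and let $\theta=(a_0,b_0+\iota g)$, enlarging $D$ if necessary. Choose $K=0$ and a small constant $\eta>0$ with $\beta'=\beta+\eta<\lambda_1^0$. Then $|z_t|\lesssim\delta G(t)p_t^0$ for all $t$. For $t\le1$ this follows from \eqref{short} and Lemma~\ref{l:kernel}(i), and for $t>1$ from \eqref{long} and (S3). For small $|\iota|$, \eqref{slack} gives $\defect_\theta(\nu^0)=0$. By Lemma~\ref{l:realize}, $\Q_{\nu^0}\in\mathcal P(\theta)$.
\end{proof}

From now on let $a_0=\ell/(4\pi^2)$ and $b_0=0$. The reference process is a reflected Brownian motion with eigenfunctions $f_k(x)=\cos(k\pi x)$ and eigenvalues $\lambda_k^0=k^2\ell/4$. Given $\chi\colon[0,\infty)\to[0,1]$ with $\int\chi\lesssim1$, we put $T_*=2\beta^{-1}\log N$ and
\[
\eta=\frac{B-\beta}6\Big(\I_{[0,1]}+\frac{\I_{[0,T_*]}}{\log N}+\chi\Big).
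\]
Then $\int\eta\lesssim1$, so that $G(t)\asymp\gamma(t)\asymp e^{-\beta t}$.

\begin{prop}\label{p:mask}
Let $\lambda_{K+1}^0>\beta$. There is $\delta_0>0$ with the following property. If $\delta\le\delta_0/\log N$ and
\begin{equation}\label{cond}
e^{\beta t}\sum_{k=1}^K\big(|c_k(t)|+|\omega_k(t)|\big)\le\delta_0\Big(\frac1{\log N}+\chi(t)\Big)\qquad\text{for all }t>1,
\end{equation}
then \eqref{target} is a probability density and $\defect_\theta(\nu)\lesssim N^{-2}$.
\end{prop}

\begin{proof}
By \eqref{cond} and (S3), $|\omega|\le\nu^0$ for small $\delta_0$. So $\nu$ is a probability density. For $1<t\le T_*$, \eqref{long} and \eqref{cond} give $|z_t|\vee|\omega_t|\le\bar z_t$, and by \eqref{slack} this range does not contribute to $\defect_\theta(\nu)$. For $t>T_*$ they give $\nu_t+|q_t|\lesssim e^{-\beta t}$, which contributes $O(N^{-2})$.

Let $t\le1$. By \eqref{short} and Lemma~\ref{l:kernel}(ii), $|z_t|\le2(p_t^+-p_t^-)$, while $\bar z_t\ge2cp_t^0$ for some $c>0$. Let $\phi_t$ be the $N(0,2a_0t)$ density and $\phi_t^\pm=e^{\pm2C\delta}\phi_{(1\pm C\delta)t}$. The reflection formula \eqref{images} and the subadditivity of the positive part give
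\[
\int_0^1(|z_t|-\bar z_t)_+\,dy\le2\int_{\mathbb R}(\phi_t^+-\phi_t^--c\phi_t)_+(v)\,dv .
\]
Since $\phi_t^\pm(v)/\phi_t(v)=\exp(O(\delta(1+v^2/t)))$, the integrand vanishes for $v^2/t\le c'/\delta$. The remaining Gaussian tail is $O(e^{-c''/\delta})$, which is $O(N^{-2})$ for small $\delta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}

\emph{Step 1: The alternatives.} We change the second eigenfunction and keep $\lambda_1$, $u_1$ and $\lambda_2$ fixed, up to normalization. The operator $\D=\partial^2-\pi\cot(\pi x)\partial$ satisfies $\D f_1=0$ and $\D f_2=4\pi^2\sin^2(\pi x)$. Fix a compact interval $J'\subset J\setminus\{1/2\}$ of positive length. For smooth $\varphi$ with support in $J'$, with $\int\varphi=0$ and with small $C^{s+2}$ norm, let
\begin{equation}\label{alternative}
g=-\frac{a_0\varphi''+\ell\varphi}{\D f_2+\D\varphi},\qquad L=L_0+g\D .
\end{equation}
This generator has coefficients $a=a_0+g$ and $b=-\pi\cot(\pi x)g$. Since $\|g\|_{C^s}\lesssim\|\varphi\|_{C^{s+2}}$, they belong to $\Theta_s$. Moreover, $\delta\lesssim\|\varphi\|_{C^4}$.

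By construction $Lf_1=-(\ell/4)f_1$ and $L(f_2+\varphi)=-\ell(f_2+\varphi)$. By (S1) these are the first two nontrivial eigenpairs, so $\theta\in\Theta$. From $\langle e_r,u_k\rangle=e^{-\lambda_kr}u_k(x)-P_r^0u_k(x)$ and \eqref{decay} we obtain
\begin{equation}\label{modes}
\langle e_r,u_1\rangle=0,\qquad|\langle e_r,u_2\rangle|\lesssim\|e^{-\ell r}\varphi-P_r^0\varphi\|_\infty\lesssim e^{-\ell r/4}\|\varphi\|_\infty .
\end{equation}
Below, $\iota>0$ is a small constant on which the implicit constants do not depend.

\emph{Step 2: The case $\beta\le\ell$.} Take $\varphi=\iota\psi/\log N$ for a fixed smooth $\psi\ne0$ with support in $J'$ and $\int\psi=0$. Let $K=2$, $\omega=0$ and $\chi=0$. By \eqref{modes}, $c_1=0$ and
\[
|c_2(t)|\lesssim\|\varphi\|_\infty\int_0^te^{-\ell(t-r)}e^{-\beta r}e^{-\ell r/4}\,dr\lesssim\frac{\iota}{\log N}e^{-\beta t}.
\]
Proposition~\ref{p:mask} and Lemma~\ref{l:realize} yield a law in $\mathcal P(\theta)$ under which the sample is within $O(1/N)$, in total variation, of its law under $\Q_{\nu^0}\in\mathcal P(\theta_0)$. As $\psi$ has compact support, $a_0\psi''+\ell\psi\not\equiv0$. So both coefficients of $\theta$ and $\theta_0$ have $L^2(J)$ distance $\gtrsim\iota/\log N$. The two-point argument proves the claim.

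\emph{Step 3: Hypotheses for $\beta>\ell$.} Let $h=r_N^{1/s}$ and $\eps=h^{s+2}$. Choose $m\asymp1/h$ disjoint intervals $(x_j,x_j+h)\subset J'$, and $0\ne\psi\in C_c^\infty((0,1))$ with $\int\psi=0$. For $\upsilon\in\{0,1\}^m$ let $\theta_\upsilon$ be given by \eqref{alternative} with
\begin{equation}\label{bumps}
\varphi(x)=\iota\eps\sum_{j=1}^m\upsilon_j\psi\big((x-x_j)/h\big).
\end{equation}
Then $\|\varphi\|_{C^{s+2}}\lesssim\iota$ and $\delta\lesssim h^{s-2}=o(1/\log N)$. Every coordinate in which two vectors $\upsilon$ differ contributes $\gtrsim\iota^2h^{2s+1}$ to the squared $L^2(J)$ distance of either coefficient. In Steps 4 and 5 we choose $\chi$, independently of $\upsilon$, and $\omega$ such that \eqref{cond} holds and
\begin{equation}\label{chi}
\iint\frac{\omega^2}{\nu^0}\lesssim\sum_{k=1}^K\int_1^\infty e^{\beta t}\omega_k(t)^2\,dt\lesssim\frac{\iota^2}{Nh}.
\end{equation}
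The first inequality here follows from (S3).

In both steps we have $\lambda_K^0<\beta<\lambda^0_{K+1}$ and $|\langle e_r,u_k\rangle|\lesssim\iota\eps$ for $k\le K$. Hence
\[
m_k:=\int_0^\infty e^{\lambda_kr}\gamma(r)\langle e_r,u_k\rangle\,dr=O(\iota\eps).
\]
We take $\omega_k$ of constant sign, supported in some interval $(1,T_1]$, with $\int e^{\lambda_kr}\omega_k(r)\,dr=m_k$. For $t>T_1$ we then have $c_k(t)=-e^{-\lambda_kt}\int_t^\infty e^{\lambda_kr}\gamma(r)\langle e_r,u_k\rangle\,dr$. Therefore
\begin{equation}\label{ck}
|c_k(t)|\lesssim\iota\eps e^{-\lambda_kt}\quad(t\le T_1),\qquad|c_k(t)|\lesssim\iota\eps e^{-\beta t}\quad(t>T_1).
\end{equation}

\emph{Step 4: The case $\ell<\beta\le2\ell$.} Here $K=2$, because $\lambda_3^0=9\ell/4$. The bound on $\langle e_r,u_k\rangle$ is \eqref{modes}. We take $\omega_1=0$, so that $c_1=0$. Define $T_1$ by $\eps e^{(\beta-\ell)T_1}=1$ and set
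\[
\chi(t)=\eps e^{(\beta-\ell)t}\I_{[0,T_1]}(t),\qquad\omega_2(t)=\frac{m_2}{v}e^{(\ell-\beta)t}\I_{(1,T_1]}(t),\qquad v=\int_1^{T_1}e^{(2\ell-\beta)t}\,dt .
\]
Then $0\le\chi\le1$ and $\int\chi\le1/(\beta-\ell)$. As $v\gtrsim e^{(2\ell-\beta)T_1}$, we have $|\omega_2(t)|\lesssim\iota\eps e^{-\ell t}$. By \eqref{ck}, the left-hand side of \eqref{cond} is $O(\iota\chi(t)+\eps)$. So \eqref{cond} holds for small $\iota$. Finally,
\[
\int e^{\beta t}\omega_2(t)^2\,dt=m_2^2/v\lesssim\iota^2\eps^2/v .
\]
For $\beta<2\ell$ we have $\eps^2/v\asymp e^{-\beta T_1}=\eps^p=(Nh)^{-1}$. For $\beta=2\ell$ we have $\eps^2/v\asymp\eps^2/\log N=(Nh)^{-1}$. This proves \eqref{chi}.

\emph{Step 5: The case $\beta>2\ell$.} Increasing $\beta$ slightly shrinks $\mathcal P(\theta)$ and does not change $r_N$. We may thus assume that $\lambda_K^0<\beta<\lambda_{K+1}^0$ for some $K$. The bound on $\langle e_r,u_k\rangle$ is Lemma~\ref{l:quasi}. Take $\chi=0$, $T_1=2$ and $\omega_k(t)=m_ke^{-\lambda_kt}\I_{(1,2]}(t)$. By \eqref{ck}, the left-hand side of \eqref{cond} is $O(\eps)$. The bound \eqref{chi} holds because $\eps^2=(Nh)^{-1}$.

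\emph{Step 6: Conclusion.} Let $\Q_\upsilon$ be the law defined by the kernel \eqref{target} for $\theta_\upsilon$. In particular, $\Q_0=\Q_{\nu^0}$. The Kullback--Leibler divergence is bounded by the $\chi^2$ divergence. By the chain rule and \eqref{chi}, the divergence of $\Q_\upsilon$ from $\Q_0$ for $N$ observations is therefore $O(\iota^2m)$.

The Varshamov--Gilbert bound \cite[Lemma 2.9]{T} provides, besides $\upsilon=0$, at least $2^{m/8}$ vectors such that all Hamming distances are at least $m/8$. The corresponding coefficients are separated by $2c\iota h^s$ in $L^2(J)$, for some $c>0$. For small $\iota$ the divergences are below $\frac1{10}\log2^{m/8}$. By \cite[Theorem 2.5]{T}, every estimator then makes an error of at least $c\iota h^s$ under some $\Q_\upsilon$, with probability bounded away from zero. By Proposition~\ref{p:mask} and Lemma~\ref{l:realize}, replacing $\Q_\upsilon$ by a suitable law in $\mathcal P(\theta_\upsilon)$ changes this probability by $O(1/N)$. Since $h^s=r_N$, the proof is complete.\qed

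\appendix
\section{Stability of transition densities and eigenpairs}

\begin{lem}\label{l:kernel}
Let $\theta,\theta_0\in\Theta_s$ coincide near the boundary, and let $\delta=\|a-a_0\|_{C^2}+\|b-b_0\|_{C^1}$ be small.
\begin{enumerate}
\item[(i)] If $a=a_0$, then $e^{-C\delta}p_t^0\le p_t\le e^{C\delta}p_t^0$ for $0<t\le1$.
\item[(ii)] If $a_0$ is constant and $b_0=0$, then for $0<t\le1$ and $0\le r\le t$ the kernel of $P_r^0P_{t-r}$ lies between $p_t^-$ and $p_t^+$, where $p_t^\pm=e^{\pm2C\delta}p^0_{(1\pm C\delta)t}$.
\end{enumerate}
In both cases $\|p_t-p_t^0\|_\infty\lesssim\delta(1+t^{-1/2})$ for all $t>0$.
\end{lem}

\begin{proof}
(i) Let $U(x)=\int_0^x(b-b_0)/(2a)$. Multiplication by $e^{\pm U}$ preserves the Neumann condition, and
\[
e^ULe^{-U}=L_0-(aU''+aU'^2+b_0U').
\]
Both $U$ and the potential are uniformly $O(\delta)$. The Feynman--Kac formula gives the claim.

(ii) Let $F(x)=\int_0^xa^{-1/2}\big/\int_0^1a^{-1/2}$, so that $\|F'-1\|_{C^2}\lesssim\delta$. The process $F(X)$ has a constant second-order coefficient $\bar a=a_0(1+O(\delta))$. Its drift $(aF''+bF')\circ F^{-1}$ vanishes near the boundary and has $C^1$ norm $O(\delta)$. The argument for (i) shows that
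\[
p_t(x,y)=e^{O(\delta)}p^0_{t\bar a/a_0}(F(x),F(y)),\qquad t\le1 .
\]
With the $N(0,2a_0t)$ density $\phi_t$, the reflection principle reads
\begin{equation}\label{images}
p_t^0(x,y)=\sum_{j\in\mathbb Z}\big(\phi_t(x-y-2j)+\phi_t(x+y-2j)\big).
\end{equation}
Extend $F$ to an odd function with $F(x+2)=F(x)+2$. It changes all distances by a factor $1+O(\delta)$. Comparing the sums term by term, we get
\[
e^{-C\delta}p^0_{(1-C\delta)t}\le p_t\le e^{C\delta}p^0_{(1+C\delta)t}.
\]
Now (ii) follows from the semigroup property and from $p_t^0\le(t'/t)^{1/2}p_{t'}^0$ for $t\le t'$.

For $t\le1$ the last assertion follows from (i) and (S3), or from (ii) and \eqref{images}. For $t>1$ write $t=n\tau$ with $\tau\in[1/2,1]$. Then
\[
P_t-P_t^0=\sum_{j=0}^{n-1}P_{j\tau}(P_\tau-P_\tau^0)P^0_{(n-1-j)\tau}.
\]
As a function of its second argument, the kernel of $P_{j\tau}(P_\tau-P_\tau^0)$ is $O(\delta)$ and has integral zero. By \eqref{decay} with $K=0$, the sum is bounded by $C\delta$ times a convergent geometric series.
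\end{proof}

\begin{lem}\label{l:quasi}
Let $\theta$ be given by \eqref{alternative} and \eqref{bumps}. For fixed $k\ge1$ we have $|\langle e_r,u_k\rangle|\lesssim\iota\eps$, uniformly in $r$, $x$ and $\upsilon$.
\end{lem}

\begin{proof}
All $O(\cdot)$ terms refer to the supremum norm. Since $s>2$, we have $\|\varphi\|_{C^2}^2\lesssim\iota h^{2s}\le\iota\eps$. Hence $g\D f_k=v\varphi''+O(\iota\eps)$, where $v=-a_0\D f_k/\D f_2$ is smooth near $J'$. Write
\[
v\varphi''=(v\varphi)''-2(v'\varphi)'+v''\varphi .
\]
We have $R_1^0(v\varphi)''=a_0^{-1}(R_1^0-I)(v\varphi)$, and the kernel of $R_1^0$ is symmetric and Lipschitz. Therefore $y=R_1^0(g\D f_k)$ is $O(\iota\eps)$. The equation $a_0y''=y-g\D f_k$ gives $\|y\|_{C^2}\lesssim\iota h^s$. It follows that
\[
(L+\lambda_k^0)(f_k+y)=(1+\lambda_k^0)y+g\D y=O(\iota\eps).
\]

By (S1), the eigenvalues $\lambda_j$ with $j\ne k$ stay away from $\lambda_k^0$. Expanding $f_k+y$ in the $u_j$, we obtain $|\lambda_k-\lambda_k^0|\lesssim\iota\eps$ and $f_k+y=cu_k+\tilde y$, with $|c|\asymp1$ and $\|\tilde y\|+\|L\tilde y\|\lesssim\iota\eps$. By (S2), $\tilde y=R_1(I-L)\tilde y=O(\iota\eps)$. Thus $\|cu_k-f_k\|_\infty\lesssim\iota\eps$, and
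\[
|c|\,|\langle e_r,u_k\rangle|\le2\|cu_k-f_k\|_\infty+|e^{-\lambda_kr}-e^{-\lambda_k^0r}|\lesssim\iota\eps .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A\"it-Sahalia, Y. and Mykland, P. A. (2003). The effects of random and discrete sampling when estimating continuous-time diffusions. \emph{Econometrica} 71, 483--549.
\bibitem{ABJN} Alberti, G. S., Barnes, D., Jambhale, A. and Nickl, R. (2024). On low frequency inference for diffusions without the hot spots conjecture. arXiv:2410.19393.
\bibitem{BCL} Bubeck, S., Cesa-Bianchi, N. and Lugosi, G. (2013). Bandits with heavy tail. \emph{IEEE Trans. Inform. Theory} 59, 7711--7717.
\bibitem{CT} Chorowski, J. and Trabs, M. (2015). Spectral estimation for diffusions with random sampling times. arXiv:1503.00466.
\bibitem{DG} Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. \emph{Econometrica} 72, 1773--1808.
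\bibitem{F} Fukasawa, M. (2010). Realized volatility with stochastic sampling. \emph{Stochastic Process. Appl.} 120, 829--852.
\bibitem{GHR} Gobet, E., Hoffmann, M. and Rei\ss, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. \emph{Ann. Statist.} 32, 2223--2253.
\bibitem{HST} Hansen, L. P., Scheinkman, J. A. and Touzi, N. (1998). Spectral methods for identifying scalar diffusions. \emph{J. Econometrics} 86, 1--32.
\bibitem{KS} Kessler, M. and S\o rensen, M. (1999). Estimating equations based on eigenfunctions for a discretely observed diffusion process. \emph{Bernoulli} 5, 299--314.
\bibitem{LMRZZ} Li, Y., Mykland, P. A., Renault, E., Zhang, L. and Zheng, X. (2014). Realized volatility when sampling times are possibly endogenous. \emph{Econometric Theory} 30, 580--605.
\bibitem{MVBWS} Ma, T., Verchand, K. A., Berrett, T. B., Wang, T. and Samworth, R. J. (2024). Estimation beyond Missing (Completely) at Random. arXiv:2410.10704.
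\bibitem{N} Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. \emph{Ann. Statist.} 52, 519--549.
\bibitem{R} Rost, H. (1971). The stopping distributions of a Markov process. \emph{Invent. Math.} 14, 1--16.
\bibitem{T} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.
\bibitem{VPHK} Verchand, K. A., Pensia, A., Haque, S. and Kuditipudi, R. (2026). High-dimensional estimation with missing data: Statistical and computational limits. arXiv:2603.16712.
\end{thebibliography}
\end{document}
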